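\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Round}{\texttt{Round}}

\title{A Simple Subquadratic Construction of\\ $(2k-1)$-Stretch Distance Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kadria and Roditty [ICALP 2026] showed that, for every $k\ge3$, a
$(2k-1)$-stretch distance oracle of size $O(n^{1+1/k})$ can be built in
$O(\max(n^{1+2/k},m^{1-\frac1{k-1}}n^{\frac2{k-1}})\log\log n)$ time.
We give a short, self-contained proof of their theorem, which also removes the
$\log\log n$ factor from the construction time.

The algorithm repeats one step: run the preprocessing of Thorup and Zwick
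[JACM 2005] with undersized samples, and delete the heavy edges. Every pair of
vertices either receives a good estimate or keeps its distance in the remaining
graph, on which larger samples are affordable.
\end{abstract}

\section{Introduction}

Thorup and Zwick~\cite{TZ} showed how to preprocess a weighted undirected graph
with $n$ vertices and $m$ edges into a \emph{distance oracle} of size
$O(kn^{1+1/k})$ and \emph{stretch} $2k-1$. Given two vertices $u,v$, the oracle
returns an estimate $\hat d(u,v)$ with $d(u,v)\le\hat d(u,v)\le(2k-1)d(u,v)$.
Their preprocessing takes $O(kmn^{1/k})$ expected time, which exceeds $n^2$ on
dense graphs. Baswana and Kavitha~\cite{BK} brought it down to quadratic.
Wulff-Nilsen~\cite{WN} went below quadratic for $k\ge6$, leaving the following
problem open for smaller $k$.

\begin{problem}\label{P}
Suppose that $m=O(n^{2-\varepsilon})$ for a constant $\varepsilon>0$. Can an
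oracle with the stretch and size of~\cite{TZ}, and with polylogarithmic query
time, be built in $n^{2-\Omega(1)}$ time?
\end{problem}

Kadria and Roditty~\cite[Theorem~1]{KR} solved Problem~\ref{P} for all $k\ge3$.
Their randomized algorithm runs in time
\begin{equation}\label{E-KR}
O\bigl(\max(n^{1+2/k},\,m^{1-\frac1{k-1}}n^{\frac2{k-1}})\log\log n\bigr),
\end{equation}
and its oracle has stretch $2k-1$, size $O(n^{1+1/k})$ and query time
$O(k\log\log n)$.\footnote{These time and size bounds suppress the dependence on
$k$. The oracle of~\cite{KR} contains a Thorup--Zwick oracle, of size
$O(kn^{1+1/k})$; see Lemmas~6 and~12 there. We use the numbering of the arXiv
version.}
We give a simpler proof of this theorem, in a slightly stronger form.

\newcommand{\MainStatement}{For every weighted undirected graph and every integer
$k\ge3$, a distance oracle with stretch $2k-1$, size $O(kn^{1+1/k})$ and query
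time $O(k\log\log n)$ can be built in expected time
\[O\bigl(k\,m^{1-\frac1{k-1}}n^{\frac2{k-1}}+k\,n^{1+1/k}\log n\bigr).\]}
\begin{theorem}\label{T}
\MainStatement
\end{theorem}

The constants in Theorem~\ref{T} are absolute, and the stretch, size and query
time hold in the worst case. The second term of the running time pays for heap
operations. Since $n^{1+1/k}\log n\le n^{1+2/k}$ whenever
$k\le\log n/\log\log n$, for every fixed $k$ we obtain~\eqref{E-KR} without its
$\log\log n$ factor.

The proof consists of two elementary facts about balls, one procedure, and a
geometric sum. It uses no earlier distance oracle as a black box. The only
results quoted without proof are Dijkstra's algorithm and static hashing.

Several of the ideas are borrowed. Pivots, bunches, truncated Dijkstra searches
and the stretch argument are due to Thorup and Zwick~\cite{TZ}. Roditty, Thorup
and Zwick~\cite{RTZ} ran that construction from a smaller set of sources. The
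rule for deleting edges, and the bound on the number of edges it leaves, are due
to Baswana and Kavitha~\cite{BK}. From~\cite{KR}, the closest work, we take the
use of $O(\log\log n)$ graph densities, and the observation that a pair whose
shortest path loses an edge does not need the lowest level of bunches. Choosing
the largest level that has a close pivot, as in Lemma~\ref{L-dichotomy}, also
appears in~\cite{KRV}. Chechik and Lifshitz~\cite[Appendix~B]{CL} also sparsify
a graph before building a final oracle on it, for roundtrip distances. Our
contribution is a step that produces both an oracle and the graph on which to
continue, so that most of the analysis in~\cite{KR} is no longer needed.

Section~\ref{S-prel} fixes notation and proves the two facts about balls.
Section~\ref{S-overview} compares our argument with that of~\cite{KR}.
Section~\ref{S-tools} analyzes the procedure, and Section~\ref{S-main} iterates
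it to prove Theorem~\ref{T}. Appendix~\ref{S-table} tabulates the bounds.

\section{Preliminaries}\label{S-prel}

The input $G=(V,E)$ is a simple undirected graph with $m\ge1$ edges and
non-negative real weights $\ell$. Let $H$ be a subgraph of $G$ with vertex set
$V$, and let $d_H$ be its distance function, which is $\infty$ between
components. For $S\subseteq V$ and $x\in V$, define
\[
h_S(x)=\min_{s\in S}d_H(x,s),\qquad B_S(x)=\{y\in V\mid d_H(x,y)<h_S(x)\},
\]
where $\min\emptyset=\infty$. Let $H_S$ be the graph on $V$ that keeps the edges
$(x,y)$ of $H$ with $\ell(x,y)<\max(h_S(x),h_S(y))$.

With Fibonacci heaps~\cite{FT}, Dijkstra's algorithm spends $O(\deg_H(x)+\log n)$
amortized time on each vertex $x$ that it reaches. In particular, a single run
started from all of $S$ finds $h_S(x)$ and a nearest vertex of $S$, for every
$x$, in $O(|E(H)|+n\log n)$ time. A static dictionary with linear size and
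constant worst-case lookup time can be built in linear expected time~\cite{FKS}.

The next two lemmas go back to~\cite{TZ,BK}.

\begin{lemma}\label{L-size}
If $S$ contains each vertex independently with probability $q>0$, then
$\EE|B_S(x)|\le1/q$ for every $x$, and $\EE|E(H_S)|\le n/q$.
\end{lemma}
\begin{proof}
Sort the vertices by distance from $x$. The $a$-th one can lie in $B_S(x)$ only
if $S$ misses the first $a$, so $\EE|B_S(x)|\le\sum_{a\ge1}(1-q)^a\le1/q$. Every
edge $(x,y)$ of $H_S$ has $y\in B_S(x)$ or $x\in B_S(y)$, so
$|E(H_S)|\le\sum_x|B_S(x)|$.
\end{proof}

\begin{lemma}\label{L-path}
Let $v\in B_S(u)$, and let $P$ be a shortest path from $u$ to $v$ in $H$. Then
$v\in B_S(x)$ for every vertex $x$ of $P$, and $P\subseteq H_S$.
\end{lemma}
\begin{proof}
By the triangle inequality,
\[h_S(x)\ge h_S(u)-d_H(u,x)>d_H(u,v)-d_H(u,x)=d_H(x,v).\]
If $x\ne v$, the edge of $P$ that leaves $x$ has weight at most
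$d_H(x,v)<h_S(x)$, so it is in $H_S$.
\end{proof}

\section{Overview}\label{S-overview}

The oracle of~\cite{KR} has three parts. The first is a Thorup--Zwick oracle on
a sparse subgraph $G_{S_0}$. The second is a hierarchy of \emph{parameterized}
oracles, whose estimates carry an additive error. It is built from nested
samples $S_0\supseteq S_1\supseteq\cdots$, and its $i$-th member combines the
sample $S_{i-1}$ with the subgraph $G_{S_i}$. The third is one more
parameterized oracle, on $G$ itself. One induction bounds the additive error,
and another absorbs it along the hierarchy. The exponents of the sample sizes
obey a recurrence, which is solved and shown to come within $O(1/\log n)$ of its
limit. Finally, the initial exponent is chosen to balance the running times.

We start at $G$ and move towards sparser graphs. A \emph{round} is the
Thorup--Zwick preprocessing with samples of expected sizes
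$r^k,r^{k-1},\dots,r$, for some $r\le n^{1/k}$. It costs $O(kr)$ time per edge.
The usual stretch argument goes through as soon as one level has a pivot close
to the query pair. If no level has one, then the shortest path of the pair lies
in a subgraph with about $n^2/r^{k-1}$ edges, which does not depend on the pair.

What remains is therefore the original problem on a sparser graph. The next
round inherits that graph and nothing else: no samples, no pivots and no
additive error. There is also no parameter to balance. The edge bound
$n^2/r^{k-1}$ drops below $m$ once $r$ exceeds $\rho=(n^2/m)^{1/(k-1)}$, so we
start with $r=4\rho$, and $m\rho$ is exactly the main term in Theorem~\ref{T}.
After that, edges disappear faster than $r$ grows. When $r$ reaches $n^{1/k}$,
the lowest sample is all of $V$ and no pair is left over.

\section{Tools}\label{S-tools}

Our only tool is Algorithm~\ref{A-round}. Its input is a subgraph $H$ and a real
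number $1\le r\le n^{1/k}$. All distances and balls in this section are taken in
$H$. The sets $A_i$ are drawn independently of each other, and need not be
nested.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Round(H,r)$}\label{A-round}
\lFor{$0\le i<k$}{put each vertex in $A_i$ independently with probability $r^{k-i}/n$}
$A_k\gets\emptyset$\;
\For{$0\le i<k$ and $x\in V$}{
  store $h_i(x)=h_{A_i}(x)$ and, if it is finite, a vertex $p_i(x)\in A_i$ nearest to $x$\;
  store $B_i(x)=A_i\cap B_{A_{i+1}}(x)$ in a dictionary, with $d_H(w,x)$ for each $w\in B_i(x)$\;
}
\Return{$H'=H_{A_1}$}\;
\end{algorithm}

We call $p_i(x)$ a \emph{pivot} and $B_i(x)$ a \emph{bunch}, and we set
$h_k(x)=\infty$. The \emph{estimate} of the round for a pair $u,v$ is the
minimum of
\[h_i(a)+d_H(p_i(a),b)\]
over all $0\le i<k$ and $(a,b)\in\{(u,v),(v,u)\}$ such that $p_i(a)$ exists and
lies in $B_i(b)$. It is computed with at most $2k$ lookups, and it is either
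$\infty$ or the length of a walk between $u$ and $v$ in $H$.

We first bound the cost of a round.

\begin{lemma}\label{L-cost}
In expectation, $\Round(H,r)$ takes $O(kr(|E(H)|+n\log n))$ time, stores
$O(krn)$ words, and returns a graph with at most $n^2/r^{k-1}$ edges.
\end{lemma}
\begin{proof}
The edge bound is Lemma~\ref{L-size} with $q=r^{k-1}/n$. For $i<k-1$, the same
lemma and the independence of $A_i$ and $A_{i+1}$ give
\[\EE|B_i(x)|\le\frac{r^{k-i}}{n}\cdot\frac{n}{r^{k-i-1}}=r.\]
Also, $\EE|B_{k-1}(x)|\le\EE|A_{k-1}|=r$. This proves the space bound.

The values $h_i(x)$, the pivots and $H'$ are found with $k$ runs of Dijkstra's
algorithm. To find the bunches, run Dijkstra's algorithm from each $w\in A_i$,
but let a vertex $x$ (including $w$) accept a tentative distance only if it is
less than $h_{i+1}(x)$. Every vertex $x$ that is reached has $w\in B_i(x)$.
Conversely, if $w\in B_i(x)$, then Lemma~\ref{L-path} gives
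$d_H(w,y)<h_{i+1}(y)$ for every $y$ on a shortest path between $x$ and $w$, so
$x$ is reached with its exact distance. Hence $x$ is reached by exactly
$|B_i(x)|$ searches of level $i$. The searches and the dictionaries thus take
expected time
\[
O\Bigl(kn+\sum_{i<k}\sum_{x\in V}\EE|B_i(x)|\,(\deg_H(x)+\log n)\Bigr)
=O\bigl(kr(|E(H)|+n\log n)\bigr).\qedhere
\]
\end{proof}

We now show that a round either serves a pair or preserves its distance.

\begin{lemma}\label{L-dichotomy}
Let $\delta=d_H(u,v)<\infty$. For every outcome of the sampling, at least one of
the following holds.
\begin{itemize}
\item[(a)] The estimate of the round for $u,v$ is at most $(2k-1)\delta$.
\item[(b)] $r<n^{1/k}$ and $d_{H'}(u,v)=\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a level $i\in\{0,\dots,k\}$ \emph{close} if
$\min(h_i(u),h_i(v))\le i\delta$. Level $k$ is not close.

Suppose that some level is close. Let $i<k$ be the largest one, and assume by
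symmetry that $h_i(u)\le i\delta$. As level $i+1$ is not close,
\[d_H(p_i(u),v)\le(i+1)\delta<h_{i+1}(v).\]
So $p_i(u)\in B_i(v)$, and the estimate is at most
$i\delta+(i+1)\delta\le(2k-1)\delta$. This is~(a).

Suppose that no level is close. From level $0$ we get $u\notin A_0$, so
$r^k/n<1$. From level $1$ we get $v\in B_{A_1}(u)$, so by Lemma~\ref{L-path} a
shortest path from $u$ to $v$ lies in $H'$. This is~(b).
\end{proof}

\section{A simple construction for weighted graphs}\label{S-main}

\subsection{Subquadratic time for all $k\ge3$}

\noindent\textbf{Reminder of Theorem~\ref{T}.} {\itshape\MainStatement}

Define
\[
\rho=(n^2/m)^{\frac1{k-1}}\ge1,\qquad z_1=4,\qquad z_{j+1}=z_j^{3/2},\qquad
r_j=\min(\rho z_j,\,n^{1/k}),
\]
and let $t$ be the first index with $r_t=n^{1/k}$. Starting from $H_1=G$, run
\[H_{j+1}\gets\Round(H_j,r_j)\qquad\text{for }j=1,\dots,t,\]
with fresh randomness each time. The oracle consists of the data stored by the
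$t$ rounds; the graphs $H_j$ are discarded. The answer $\hat d(u,v)$ to a query
is the smallest of the $t$ estimates. Since $z_j=4^{(3/2)^{j-1}}$, we have
$t=O(\log\log n)$, so a query takes $O(k\log\log n)$ time.

\begin{lemma}\label{L-total}
In expectation, the construction takes $O(km\rho+kn^{1+1/k}\log n)$ time and
stores $O(kn^{1+1/k})$ words.
\end{lemma}
\begin{proof}
Let $m_j=\EE|E(H_j)|$. By Lemma~\ref{L-cost}, applied to round $j$ conditionally
on $H_j$, it suffices to show that $\sum_{j\le t}r_j=O(n^{1/k})$ and
$\sum_{j\le t}r_jm_j=O(m\rho)$.

For $j<t$ we have $r_j=\rho z_j<n^{1/k}$. As $z_{j+1}\ge2z_j$, the first sum is
at most $3n^{1/k}$. In the second sum, $r_1m_1\le4m\rho$. For $j<t$, the edge
bound of Lemma~\ref{L-cost} and $k\ge3$ give
\[
m_{j+1}\le\frac{n^2}{(\rho z_j)^{k-1}}=\frac{m}{z_j^{k-1}}\le\frac{m}{z_j^2},
\qquad\text{so}\qquad
r_{j+1}m_{j+1}\le\rho z_j^{3/2}\cdot\frac{m}{z_j^2}=\frac{m\rho}{\sqrt{z_j}}.
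\]
These bounds decrease geometrically, so their sum is $O(m\rho)$.
\end{proof}

It remains to bound the stretch.

\begin{lemma}\label{L-stretch}
For all $u,v\in V$ and every outcome of the sampling,
$d_G(u,v)\le\hat d(u,v)\le(2k-1)d_G(u,v)$.
\end{lemma}
\begin{proof}
Every finite estimate is the length of a walk between $u$ and $v$ in $G$, which
gives the lower bound. For the upper bound, assume that $d_G(u,v)<\infty$, and
take the largest $j\le t$ with $d_{H_j}(u,v)=d_G(u,v)$. Case~(b) of
Lemma~\ref{L-dichotomy} cannot occur in round $j$: if $j<t$ it contradicts the
choice of $j$, and if $j=t$ it contradicts $r_t=n^{1/k}$. So case~(a) holds.
\end{proof}

To make the size bound hold in the worst case, repeat the construction until its
size is at most twice the bound of Lemma~\ref{L-total}. By Markov's inequality
each attempt succeeds with probability at least $1/2$, so the expected time at
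most doubles. Since $m\rho=m^{1-\frac1{k-1}}n^{\frac2{k-1}}$,
Lemmas~\ref{L-total} and~\ref{L-stretch} prove Theorem~\ref{T}.\qed

\subsection{Recovering the guarantee of the hierarchical oracle}

Kadria and Roditty derive~\eqref{E-KR} from their hierarchical
oracle~\cite[Theorem~4]{KR}, which they also combine with spanners to get nearly
linear construction times on dense graphs. The guarantee used in those
combinations follows from Theorem~\ref{T}.

\begin{corollary}
Fix $k\ge3$ and $1/k\le x_0<1$, and let
$y=\frac{k-1}{k-2}x_0-\frac1{k(k-2)}$. Let $S$ contain each vertex independently
with probability $n^{-y}$. In $O(m+n^{1+x_0+1/k})$ expected time one can build
an oracle of size $O(n^{1+1/k})$ and query time $O(k\log\log n)$ that never
underestimates a distance of $G$, and has stretch $2k-1$ on every pair with
$d_{G_S}(u,v)=d_G(u,v)$.
\end{corollary}
\begin{proof}
Compute $G_S$ in $O(m+n\log n)$ time and apply Theorem~\ref{T} to it (the
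edgeless case is trivial). By Lemma~\ref{L-size}, $G_S$ has at most $n^{1+y}$
edges in expectation. The time bound of Theorem~\ref{T} is concave in the number
of edges, and $(1+y)\frac{k-2}{k-1}+\frac2{k-1}=1+x_0+\frac1k$, so Jensen's
inequality completes the proof.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BK} S.~Baswana and T.~Kavitha. Faster algorithms for all-pairs
approximate shortest paths in undirected graphs. \emph{SIAM J. Comput.} 39(7),
2010.
\bibitem{CL} S.~Chechik and G.~Lifshitz. Roundtrip all-pairs shortest paths in
directed graphs. arXiv:2611.05311, 2026.
\bibitem{FKS} M.~L. Fredman, J.~Koml\'os and E.~Szemer\'edi. Storing a sparse
table with $O(1)$ worst case access time. \emph{J. ACM} 31(3), 1984.
\bibitem{FT} M.~L. Fredman and R.~E. Tarjan. Fibonacci heaps and their uses in
improved network optimization algorithms. \emph{J. ACM} 34(3), 1987.
\bibitem{KR} A.~Kadria and L.~Roditty. Faster algorithms for $(2k-1)$-stretch
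distance oracles. \emph{ICALP} 2026. arXiv:2507.06721.
\bibitem{KRV} A.~Kadria, L.~Roditty and V.~Vassilevska Williams. Improved
approximation algorithms for $n$-pairs shortest paths. arXiv:2607.02443, 2026.
\bibitem{RTZ} L.~Roditty, M.~Thorup and U.~Zwick. Deterministic constructions of
approximate distance oracles and spanners. \emph{ICALP} 2005.
\bibitem{TZ} M.~Thorup and U.~Zwick. Approximate distance oracles.
\emph{J. ACM} 52(1), 2005.
\bibitem{WN} C.~Wulff-Nilsen. Approximate distance oracles with improved
preprocessing time. \emph{SODA} 2012. arXiv:1109.4156.
\end{thebibliography}

\appendix
\section{Comparison with earlier bounds}\label{S-table}

The table lists the constructions discussed in the introduction, for fixed
$k\ge3$. Each has stretch $2k-1$ and size $O(n^{1+1/k})$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Expected construction time & Query time & Reference\\
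\hline\hline
$O(mn^{1/k})$ & $O(1)$ & \cite{TZ}\\ \hline
$O(n^2)$ & $O(1)$ & \cite{BK}\\ \hline
$O(m+n^{\frac32+\frac2k+O(k^{-2})})$ & $O(1)$ & \cite{WN}\\ \hline
$O(\max(n^{1+2/k},m^{1-\frac1{k-1}}n^{\frac2{k-1}})\log\log n)$
  & $O(\log\log n)$ & \cite[Theorem~1]{KR}\\ \hline
$O(m^{1-\frac1{k-1}}n^{\frac2{k-1}}+n^{1+1/k}\log n)$
  & $O(\log\log n)$ & Theorem~\ref{T}\\ \hline
\end{tabular}
\end{center}

\end{document}
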